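# On the homogenization of two isotropic materials at a single frequency

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the effective tensors obtained by homogenizing Maxwell's equations for a mixture of two isotropic materials at one fixed frequency. If the ratio of the two permittivities is positive, or if the problem is two-dimensional, every such tensor is known to be a limit of hierarchical laminates. We show that this fails in three dimensions for non-real ratios of high contrast, at every volume fraction. It also fails for a pair of real transport coefficients, such as electric and thermal conductivity. The proof combines a sharp bound for laminates with the construction of a composite that violates it.

**Mathematics subject classification:** 35B27, 74Q15, 74Q20, 35Q61, 49J45.

## 0 Introduction

Homogenization replaces a rapidly oscillating material law by an effective one. The compactness theorem of Waurick [19] provides such a limit law for a large class of evolutionary equations, including Maxwell's equations in conducting media. It does not say *which* laws arise from given constituents. This is the $G$-closure problem.

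For two isotropic materials at a fixed frequency, one may normalize the complex permittivities to $1$ and $z$. The task is then to find all effective t(ensors) of mixtures of these two. Its study goes back to the bounds of Bergman [3] and Milton [13].

The standard candidates for extremal mixtures are hierarchical laminates, whose effective tensors are given by explicit formulas. They are known to generate the whole $G$-closure in two cases:

- for real $z>0$, by Murat and Tartar [16] and Lurie and Cherkaev [12];
- in two dimensions, for all $z$ simultaneously, by Milton [14, Section 18.5]. See also [9] for pairs of real values.

In three dimensions and for complex $z$, Kern, Miller and Milton [11] treat isotropic composites. They show that laminates attain one bounding arc and typically come very close to the other.

Known failures of lamination concern systems with anisotropic constituents. Milton's seven-phase example [14, Section 31.9] builds on Šverák [18]. Bogdan [4], improving a result of Cao, gives a planar example with two anisotropic phases and two coupled potentials. For two isotropic phases in space, [4] shows that three fixed orthogonal layering directions do not suffice.

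In this article we prove that **in three dimensions, laminates do not generate the $G$-closure of two isotropic materials at a single frequency**. There is only one scalar equation, and the competing laminates may have any rank, any layering directions and any volume fraction.

Section 1 explains the result and its proof. Section 2 fixes the setting, and Section 3 collects what we need about laminates. The main result is Theorem 4.2, and Section 5 applies it. The construction in Section 4 uses a solution of a linear system, which is provided in Section 6.

Throughout, $\langle\cdot\rangle$ is the mean over a period, $F:G=\operatorname{tr}F^TG$ and $|F|^2=F:F$. We write $(\nabla y)_{ij}=\partial_iy_j$ and take divergences column by column. A dot denotes the derivative with respect to $z$.

## 1 Discussion of the main result

Let $A(z)$ be the effective tensor of a mixture in which the phase with coefficient $z$ has volume fraction $f$. We consider mixtures for which $A_{33}(z)$ equals the arithmetic mean $1-f+fz$. They need not be cylindrical, since different cylindrical mixtures with the same volume fraction may be stacked in the $x_3$-direction.

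Put $s=\frac12(A_{11}+A_{22})$. We shall show that all limits of laminates in this class satisfy
$$
f\,(1+\dot s(z))\ \ge\ 2\left(\frac{1-s(z)}{1-z}\right)^2\qquad(0<z<1). \tag{1.1}
$$
We then construct a composite in the class which violates (1.1) near $z=0$. A single complex value detects the violation, because $\operatorname{Im}s(z)/\operatorname{Im}z$ controls $\dot s(|z|)$.

The bound rests on the theorem of Briane and Nesi [6] that the corrector of a laminate has positive determinant. The use of this sign to improve bounds is due to Nesi [17], and to [6] in the case of laminates. Briane, Milton and Nesi [5] showed that the determinant can change sign in three dimensions. Milton [15, Remark 2.4] proposed using a related sign change to separate two-phase composites from laminates.

A sign change alone does not violate (1.1). The gain in the region of negative determinant must exceed the losses everywhere else, so the rest of the composite has to be almost optimal. Moreover, the condition on $A_{33}$ forces the local volume fraction to be independent of $x_3$.

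We therefore perturb an optimal structure. In a cylindrical shell its pair of potentials is the radial unit vector, whose Jacobian vanishes; such shells also occur in Cherkaev's wheel assemblages [8]. The perturbation solves a linear system subject to inequalities. We first find a solution with a gain on one meridian half-plane. We then extend it in the angular variable so that the constraint on the volume fraction holds. Finally, we add a large solution independent of $x_3$, which restores the inequalities outside a narrow sector at negligible cost.

The effective tensor we obtain is uniaxial, and the required contrast is not explicit. We make no claim about isotropic effective tensors or about moderate contrast.

## 2 Setting

Let $\Omega=\mathbb C\setminus(-\infty,0]$, and let $\chi$ be a periodic indicator function on $\mathbb R^3$. For $z\in\Omega$, the *corrector* $E$ is the periodic matrix field with curl-free columns such that
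$$
\langle E\rangle=I,\qquad \operatorname{div}\big((1-\chi+z\chi)E\big)=0 .
$$
The effective tensor is $A_\chi(z)=\langle(1-\chi+z\chi)E\rangle$.

**Definition.** Let $\mathcal G$ be the closure of the set of all $A_\chi$ under locally uniform convergence on $\Omega$. A *finite laminate* is obtained from $I$ and $zI$ by finitely many simple laminations, with arbitrary normals and proportions. Let $\mathcal L\subseteq\mathcal G$ be the closure of the set of finite laminates. The *$G$-closure* and the *lamination closure* at $z$ are
$$
\mathcal G(z)=\{A(z);\,A\in\mathcal G\},\qquad \mathcal L(z)=\{A(z);\,A\in\mathcal L\}.
$$

By [10], every $A\in\mathcal G$ has a representation
$$
A(z)=I+(z-1)\int_{[0,1]}\frac{dM(t)}{1-t+tz}. \tag{2.1}
$$
Here $M$ is a measure with values in the real positive semidefinite matrices. Its total mass is $fI$, where $f$ is the volume fraction of the phase $z$. It follows that $\mathcal G$, $\mathcal L$, $\mathcal G(z)$ and $\mathcal L(z)$ are compact, and that $A$ is nondecreasing and concave on $(0,\infty)$. Values at $z=0$ are understood as limits from the right.

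We call $A$ *axial* if $A_{33}(z)=1-f+fz$ for all $z$, and we write $s_A=\frac12(A_{11}+A_{22})$.

We use reiterated homogenization in the following standard form.

**Lemma 2.1.** *Let $x\mapsto A(x,\cdot)\in\mathcal G$ be periodic and measurable. Then the homogenized tensor of $A(\cdot,z)$, as a function of $z$, belongs to $\mathcal G$.*

*Proof.* By approximation, we may assume that $A(x,\cdot)=A_{\chi_i}$ on each of finitely many cubes. Fill the $i$-th cube with $\chi_i(mx)$ and let $m\to\infty$. By locality of $H$-convergence, the coefficients $H$-converge to $A(\cdot,z)$ for every $z>0$. Periodic cell problems are continuous under $H$-convergence; see [1, Chapter 1]. Vitali's theorem extends the convergence to $\Omega$. ∎

## 3 Preliminary results

**Proposition 3.1.** *If $B\in\mathcal L$ is axial with volume fraction $f\in(0,1)$, then $s=s_B$ satisfies (1.1).*

*Proof.* Fix $z\in(0,1)$. The corrector $E$ of a finite laminate is a function on the leaves of the lamination tree, which are weighted by their volumes. It has two properties.

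First, $\det E>0$; see [6]. Indeed, let $C$ be a laminate of $C_+$ and $C_-$ with normal $\nu$. The tangential field and the normal flux agree in the two layers. Hence the map from the mean field in $C$ to the mean field in $C_\pm$ is triangular, with determinant $\nu\cdot C\nu/\nu\cdot C_\pm\nu>0$. On each leaf, $E$ is a product of such maps.

Second, $\|E\|_{L^p}$ is bounded independently of the laminate, for some $p>2$. We have $E=I+(1-z)\Gamma(\chi E)$, where $\Gamma$ removes the mean and projects each martingale increment along the tree onto the corresponding normal. The operator $\Gamma$ is a contraction in $L^2$. By Burkholder's inequality for differentially subordinate martingales [7], its norm in $L^4$ is at most $3$. Interpolation gives $(1-z)\|\Gamma\|_{L^p\to L^p}<1$ for $p$ close to $2$, uniformly in the laminate.

Now take finite laminates $B_k\to B$. Since $B$ is axial,
$$
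z\,\|Ee_3-e_3\|_{L^2}^2\le\langle1-\chi+z\chi\rangle-(B_k)_{33}(z)\to0 .
$$
Let $F$ be the upper left $2\times2$ block of $E$. Then
$$
\det F=\det(Ee_1,Ee_2,e_3)\ge-|E|^2\,|Ee_3-e_3| .
$$
So the negative part of $\det F$ tends to zero in measure. It is bounded by $|E|^2$, and therefore tends to zero in $L^1$. Since $\langle\det F\rangle=1$, we obtain $\langle\chi\det F\rangle\le1+o(1)$.

Finally, $\dot B_k(z)=\langle\chi E^TE\rangle$ and $I-B_k(z)=(1-z)\langle\chi E\rangle$. From $|F|^2\ge(\operatorname{tr}F)^2-2\det F$ and the Cauchy–Schwarz inequality we get
$$
2\dot s_{B_k}(z)\ge\frac{\langle\chi\operatorname{tr}F\rangle^2}{\langle\chi\rangle}-2-o(1)
=\frac4{\langle\chi\rangle}\left(\frac{1-s_{B_k}(z)}{1-z}\right)^2-2-o(1).
$$
The assertion follows as $k\to\infty$. ∎

Next we describe the laminates that serve as building blocks. For a real $2\times2$ matrix $N$, put
$$
[N]^2=(\operatorname{tr}N)^2+(N_{12}-N_{21})^2=|N|^2+2\det N .
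$$
This quantity does not change when a symmetric trace-free matrix is added to $N$. For $0<\phi<1$, let
$$
\mathcal K_\phi=\{K=K^T\in\mathbb R^{2\times2};\ 0\le K<I,\ \ \phi\operatorname{tr}(I-K)^{-1}\le1+\phi\}.
$$
This set is compact and convex. We call $K\in\mathcal K_\phi$ *saturated* if the trace inequality is an equality. Every boundary point is saturated or singular.

**Lemma 3.2.** *Let $K\in\mathcal K_\phi$, $F\in\mathbb R^{2\times2}$ and $N=(I-K)F$. Assume one of the following.*

*(i) $K$ is saturated. In this case put $c=\det K\det F$.*

*(ii) $\det F>0$, and $K=\mu K_++(1-\mu)K_-$ with $\mu\in[0,1]$ and $K_\pm\in\partial\mathcal K_\phi$, where $(K_+-K_-)F$ is symmetric and trace-free. In this case put*
$$
c=\big(\mu\det K_++(1-\mu)\det K_-\big)\det F .
$$

*Then there is a finite laminate $C(z)\oplus(1-\phi+\phi z)$ such that, for all $z>0$,*
$$
C(z)\ge K,\qquad F:C(z)F\le F:KF+z\left(\frac{[N]^2}{\phi}-2\det F+2c\right). \tag{3.1}
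$$

*Proof.* (i) Put $W=I-K$ and define $R$ by $(1-\phi)R=I-\phi W^{-1}$. Saturation gives $R\ge0$ and $\operatorname{tr}R=1$. Take the sequential laminate with core $z$, coating $1$ and normals along the eigenvectors of $R$. For suitable proportions [14, Chapter 9], its horizontal block is
$$
C(z)=I+\phi(z-1)\big(I+(z-1)(1-\phi)R\big)^{-1}.
$$
Thus $C(0)=K$ and $F:\dot C(0)F=|N|^2/\phi$. Saturation also gives $\det W=\phi(1-\det K)$, so that
$$
|N|^2/\phi=[N]^2/\phi-2\det F+2c .
$$
Monotonicity and concavity yield (3.1).

(ii) Suppose first that $K$ itself is singular. We prove (3.1) with $c=0$. Write $K=(1-\omega)\tau\tau^T$ with $|\tau|=1$ and $\phi\le\omega\le1$. Inequality (3.1) is invariant under multiplication of $F$ from the right by a nonzero multiple of a rotation. Since $\det N>0$, we may therefore assume that $N$ is symmetric and positive definite with $\operatorname{tr}N=\phi$.

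In its principal axes, $N/\omega=\operatorname{diag}(a,b)$ with $a,b>0$ and $a+b\le1$. Split this gradient into $\operatorname{diag}(1-b,b)$ and $\operatorname{diag}(0,b)$. Split the latter into $\operatorname{diag}(0,1)$ and $0$. Assign phase $1$ to the zero gradient and phase $z$ to the other two. Laminate the result, in proportion $\omega$, with phase $1$ carrying the gradient $\tau\tau^TF$, using the horizontal normal $\tau^\perp$. This is compatible because $\tau^TN/\omega=\tau^TF$.

We obtain a laminate with volume fraction $\phi$ and $C(z)\ge K$, together with a trial field of mean $F$. On phase $1$ the trial field has determinant zero and total energy $F:KF$. On phase $z$ it is symmetric with trace one, so its squared norm equals one minus twice its determinant. The mean of the determinant is $\det F$. Hence phase $z$ contributes $z(\phi-2\det F)$, as required.

For general $K$, apply one of the two cases just treated to each of $K_\pm$, and laminate the results with normal $e_3$. This averages the horizontal blocks. Since $[(I-K_\pm)F]=[N]$, we obtain (3.1). ∎

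**Remark 3.3.** The bound (1.1) is sharp for laminates at $z=0$ whenever $0\le s(0)\le(1-f)/2$. To see this, take $\phi=f$, $F=I$, $\mu=\frac12$, $K_+=\operatorname{diag}(2s(0),0)$ and $K_-=\operatorname{diag}(0,2s(0))$.

## 4 A composite outside the lamination closure

**Theorem 4.1.** *For every $f\in(0,1)$ there is $A\in\mathcal G$ of the form $A(z)=\operatorname{diag}(s(z),s(z),1-f+fz)$ such that*
$$
f\,(1+\dot s(0))<2\,(1-s(0))^2. \tag{4.1}
$$

Before giving the proof, we deduce the main result.

**Theorem 4.2.** *Let $f\in(0,1)$ and $0<\vartheta<\pi$, and let $A$ be as in Theorem 4.1. There is $z_0>0$ with the following properties.*

*(a) If $z\notin\mathbb R$, $|z|<z_0$ and $|\arg z|\le\vartheta$, then $A(z)\in\mathcal G(z)\setminus\mathcal L(z)$.*

*(b) If $0<z_1<z_2<z_0$, then no $B\in\mathcal L$ satisfies both $B(z_1)=A(z_1)$ and $B(z_2)=A(z_2)$.*

*Proof.* (a) Suppose that $B(z)=A(z)$ for some $B\in\mathcal L$, and let $M$ be the measure of $B$ in (2.1). Then $\int(1-t+tz)^{-1}dM_{33}=f$. Taking imaginary parts gives $M_{33}=f\delta_0$. So $B$ is axial with volume fraction $f$.

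With $m=\frac12(M_{11}+M_{22})$, we have
$$
s_B(z)-s_B(z')=(z-z')\int\frac{dm(t)}{(1-t+tz)(1-t+tz')}. \tag{4.2}
$$
In particular,
$$
q:=\frac{\operatorname{Im}s(z)}{\operatorname{Im}z}=\int\frac{dm(t)}{|1-t+tz|^2}.
$$
Since $|1-t+tz|\le1-t+t|z|$, it follows that $\dot s_B(|z|)\le q$ and $|s_B(|z|)-s(z)|\le2|z|q$. Proposition 3.1 at the point $|z|$ now gives
$$
\sqrt{f(1+q)/2}\ \ge\ |1-s(z)|-2|z|q . \tag{4.3}
$$
This inequality involves only $A$. In the sector we have $|1-t+tz|\ge c_\vartheta(1-t)$, and $\dot s(0)$ is finite. Formula (4.2) for $A$ and dominated convergence show that $q\to\dot s(0)$ and $s(z)\to s(0)$ as $z\to0$. Hence (4.3) contradicts (4.1) for small $|z|$.

(b) Agreement of the $33$-entries at two points again forces $M_{33}=f\delta_0$. By concavity,
$$
\dot s_B(z_2)\le\frac{s(z_2)-s(z_1)}{z_2-z_1}\le\dot s(0).
$$
Thus (1.1) at $z_2$ contradicts (4.1) if $z_2$ is small. ∎

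Since $\mathcal L$ is compact, each of these exclusions also holds for all periodic mixtures $A_\chi$ sufficiently close to $A$.

We turn to the construction of $A$. Let $(r,\theta,h)$ be cylindrical coordinates, with $h=x_3\in\mathbb T:=\mathbb R/2\pi\mathbb Z$, and let $\Sigma=\{1\le r\le5\}$. Subscripts $r,\theta,h$ on scalar functions denote derivatives, and a bar denotes the mean over $h$.

**Definition.** A triple $(P,Q,n)$ of smooth functions is *admissible* if $Q>0$, $n\ge0$, and $P>0$ on $\operatorname{supp}n$.

The following proposition is proved in Section 6.

**Proposition 4.3.** *There are $\varepsilon\in(0,\frac14)$ and smooth functions $u,v,P,T,Q$ on $\Sigma$ with the following properties, where $\gamma=1-\varepsilon/r$ and $n=\gamma u_r-P$.*

*(i) The triple $(P,Q,n)$ is admissible, and*
$$
(rP)_r-Q+r\gamma u_{hh}=0,\qquad (rT)_r+Q_\theta+r\gamma v_{hh}=0. \tag{4.4}
$$

*(ii) All five functions are $\pi$-periodic in $\theta$, with $u,P,Q$ even and $v,T$ odd. Near $r=1$ and $r=5$ they depend only on $r$, with $v=T=0$ and $P>0$.*

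*(iii) Put*
$$
m_1=v_r-T-\frac{u_\theta-v}{r},\qquad d=u_r+\frac{u+v_\theta}{r}-P-Q,\qquad m_2=d-\bar d .
$$
*Then*
$$
\mathcal I:=\int_\Sigma\Big(2P(Q-n)^++\frac r\varepsilon(m_1^2+m_2^2)+\frac\varepsilon r(u_h^2+v_h^2)\Big)\,dx<0 .
$$

*Proof of Theorem 4.1.* Fix the data of Proposition 4.3 and let $\eta>0$ be small. All $O$-terms refer to $\eta\to0$. Write $x'=(x_1,x_2)$ and $\nabla'=(\partial_1,\partial_2)$.

We shall construct a periodic volume fraction $\phi(x')$, a periodic field $K(x)\in\mathcal K_{\phi(x')}$ and a map $y\colon\mathbb R^3\to\mathbb R^2$, with $y-\lambda x'$ periodic for some $\lambda>0$, such that
$$
\operatorname{div}'(K\nabla'y)+(1-\phi)\,\partial_3^2y=0. \tag{4.5}
$$
We write $F=\nabla'y$, $J=KF$ and $N=F-J$.

*Step 1: the shell.* On $\Sigma$ we write matrices in the frame $(e_r,e_\theta)$. Put
$$
y^0=e_r+\eta(ue_r+ve_\theta),\qquad j=\begin{pmatrix}P&T\\0&Q\end{pmatrix},\qquad \phi=\varepsilon\Big(\frac1r+\eta\bar d\Big).
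$$
Then
$$
\nabla'y^0=\begin{pmatrix}0&0\\0&1/r\end{pmatrix}+\eta\begin{pmatrix}u_r&v_r\\(u_\theta-v)/r&(u+v_\theta)/r\end{pmatrix}.
$$
Let $k=P/(P+n)$ near $\operatorname{supp}n$ and $k=1$ elsewhere. By admissibility, $k$ is smooth, $0<k\le1$, and $k\gamma u_r=P$. Define the symmetric matrix $K$ by
$$
K_{\theta\theta}=\eta rQ,\qquad K_{r\theta}=\eta r(T-k\gamma v_r),\qquad K_{rr}=k\Phi ,
$$
where $\Phi=\gamma+O(\eta)$ is the value of $K_{rr}$ that would make $K$ saturated. For small $\eta$, the matrix $K$ is positive definite and belongs to $\mathcal K_\phi$. It is saturated where $k=1$.

These choices give $K\nabla'y^0=\eta j+O(\eta^2)$. By (4.4), the map $y^0$ solves (4.5) up to an error which is $O(\eta^2)$ in every $C^l(\Sigma)$. Let $y$ be the exact solution in $\Sigma$ with $y=y^0$ on $\partial\Sigma$. We claim that
$$
y-y^0=O(\eta^2)\quad\text{in every }C^l(\Sigma). \tag{4.6}
$$
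The form associated with (4.5) is coercive, uniformly in $\eta$, for the norm
$$
\big(\|w_r\|_{L^2}^2+\eta\|w_\theta\|_{L^2}^2+\|w_h\|_{L^2}^2\big)^{1/2}.
$$
This norm controls $\|w\|_{L^2}$ by Poincaré's inequality in $r$. The forms obtained by differentiating the coefficients with respect to $\theta$ and $h$ are uniformly bounded in the same norm. By induction, all $\theta$- and $h$-derivatives of the Cartesian components of $y-y^0$ are $O(\eta^2)$ in this norm. Since $K_{rr}$ is bounded below, the equation controls the remaining derivatives. This proves (4.6).

Consequently, on $\Sigma$,
$$
J=\eta j+O(\eta^2),\qquad N_{r\theta}-N_{\theta r}=\eta m_1+O(\eta^2),\qquad \operatorname{tr}N-\frac\phi\varepsilon=\eta m_2+O(\eta^2). \tag{4.7}
$$

*Step 2: periodic extension.* For $i\in\{1,5\}$, let $P_i>0$ be the value of $P$ on $r=i$. On that cylinder,
$$
y=\lambda_ix',\qquad \lambda_i=1/i+O(\eta),\qquad J^Te_r=\eta P_ie_r+O(\eta^2).
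$$
Extend $j$ by $P_1I$ for $r<1$ and by $P_5I$ for $r>5$.

By (ii) and uniqueness, $y$ is equivariant under the reflections $x_1\mapsto-x_1$ and $x_2\mapsto-x_2$. Hence the $O(\eta^2)$ remainder in $J^Te_r$ has zero resultant and zero moment on each horizontal boundary circle. Integrating it twice along these circles gives Cauchy data for an Airy function $\Theta$ on the complement of the shell. Choose $\Theta$ supported near $\partial\Sigma$ and of size $O(\eta^2)$ in $C^2$. Outside the shell, put
$$
J=\eta j+\operatorname{cof}\nabla'^2\Theta .
$$
This field is symmetric and horizontally divergence-free, and it has the required normal flux.

Put $y=\lambda_1x'$ for $r<1$ and $y=\Lambda(r)x'$ for $r>5$. Here $\Lambda=\lambda_5$ near $r=5$ and on the support of $\Theta$, while $\Lambda=\lambda$ for large $r$, with $\lambda=f/(2\varepsilon)+O(\eta)$. Both $1/5$ and $f/(2\varepsilon)$ lie in $(0,1/(2\varepsilon))$. If $\Lambda$ varies slowly in $\log r$, then $F$ is symmetric and its eigenvalues stay in a compact subset of this interval. Choose a horizontal period cell, independent of $\eta$, which contains the whole transition, and continue periodically.

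Outside the shell, set $\phi=\varepsilon\operatorname{tr}(F-\eta j)$ and $K=JF^{-1}$. At each point one of $F$ and $J$ is scalar. Hence $K$ is symmetric, positive definite and $O(\eta)$, and it lies in $\mathcal K_\phi$. Moreover,
$$
\partial_3y=0,\qquad N=N^T,\qquad\operatorname{tr}N-\phi/\varepsilon=O(\eta^2)\qquad\text{outside }\Sigma. \tag{4.8}
$$
Now (4.5) holds weakly on $\mathbb R^3$. Since $\langle\phi\rangle=\varepsilon(2\lambda-\eta\langle\operatorname{tr}j\rangle)$, we can fix $\lambda$ so that $\langle\phi\rangle=f$.

*Step 3: the microstructure.* We show that Lemma 3.2 applies at every point, with
$$
c\le\eta^2P(Q-n)^++O(\eta^3)\ \text{ on }\Sigma,\qquad c=0\ \text{ outside }\Sigma. \tag{4.9}
$$

On $\Sigma\setminus\operatorname{supp}n$, the matrix $K$ is saturated. Case (i) of the lemma gives $c=\det J=\eta^2PQ+O(\eta^3)$.

On $\operatorname{supp}n$ we have $\gamma u_r=P+n>0$. Therefore $\det F=\eta u_r/r+O(\eta^2)>0$. There is a symmetric matrix $D$ such that $DF$ is symmetric and trace-free, with
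$$
D_{rr}=1,\qquad D_{r\theta}=O(\eta),\qquad D_{\theta\theta}=-\eta ru_r+O(\eta^2).
$$
Let $[t_-,t_+]\ni0$ be the interval on which $K+tD\in\mathcal K_\phi$, and put $K_\pm=K+t_\pm D$. On this interval $\operatorname{tr}(I-K-tD)^{-1}$ is strictly increasing, and
$$
\det(K+tD)=\eta r\,(k\gamma+t)(Q-tu_r)+O(\eta^2).
$$
Thus $K_-$ is singular and $t_-=-k\gamma+O(\eta)$. If $K_+$ is also singular, then $c=0$, and (4.9) holds because $P>0$. Otherwise $K_+$ is saturated. Then $t_+=(1-k)\gamma+O(\eta)$, and $K_+$ has weight $\mu=k+O(\eta)$. Since $(1-k)\gamma u_r=n$, we get $c=\eta^2P(Q-n)+O(\eta^3)$.

Outside $\Sigma$, choose a symmetric $D$ with $|D|=1$ which commutes with $F$ and satisfies $\operatorname{tr}DF=0$. This matrix is uniformly indefinite, and $K=O(\eta)$. So in both directions, $K+tD$ becomes singular at some $t=O(\eta)$, before it can become saturated. Hence $c=0$.

*Step 4: the effective tensor.* Choose the laminates of Lemma 3.2 measurably in $x$. Let $A\in\mathcal G$ be their homogenization, as in Lemma 2.1. Since $\partial_3\phi=0$, the potential $x_3$ solves the cell problem. Thus $A(z)e_3=(1-f+fz)e_3$. Laminate $A$ in equal parts, with normal $e_3$, with its rotation by $\pi/2$ about $e_3$. This makes the horizontal block equal to $sI$, without changing $s=s_A$.

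By (4.5), the map $y$ solves the cell problem for $K\oplus(1-\phi)$, and its energy is $\lambda\langle\operatorname{tr}J\rangle$. We use the first inequality in (3.1) for a lower bound, and $y$ as a trial potential for an upper bound. This gives
$$
0\le2\lambda^2s(z)-\lambda\langle\operatorname{tr}J\rangle\le z\Big\langle\frac{[N]^2}\phi-2\det F+2c+\phi|\partial_3y|^2\Big\rangle\qquad(z>0).
$$
In particular, $\langle\operatorname{tr}N\rangle=2\lambda(1-s(0))$. Define
$$
\mathcal E=2c+\frac{(\operatorname{tr}N-\phi/\varepsilon)^2+(N_{12}-N_{21})^2}{\phi}+\phi|\partial_3y|^2 .
$$
By (4.7)–(4.9), the integral of $\mathcal E$ over a period is at most $\eta^2\mathcal I+O(\eta^3)$. Fix $\eta$ so small that this is negative. Since $\langle\det F\rangle=\lambda^2$, we conclude that
$$
2\lambda^2(1+\dot s(0))\le\langle\mathcal E\rangle+\frac2\varepsilon\langle\operatorname{tr}N\rangle-\frac f{\varepsilon^2}<\frac{\langle\operatorname{tr}N\rangle^2}f=\frac{4\lambda^2(1-s(0))^2}f .
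$$
This is (4.1). ∎

## 5 Applications

### Electromagnetism

Consider Maxwell's equations
$$
\left(\partial_t\begin{pmatrix}\epsilon&0\\0&\mu_0\end{pmatrix}+\begin{pmatrix}\sigma&0\\0&0\end{pmatrix}+\begin{pmatrix}0&-\operatorname{curl}\\\operatorname{curl}&0\end{pmatrix}\right)\begin{pmatrix}E\\H\end{pmatrix}=\begin{pmatrix}J_{\rm ext}\\0\end{pmatrix}
$$
in a periodic mixture of an isotropic conductor and an isotropic dielectric. Their coefficients $(\epsilon,\sigma)$ are $(\epsilon_1,\sigma_1)$ and $(\epsilon_2,0)$, with $\epsilon_1,\epsilon_2,\sigma_1>0$.

The homogenized law has memory; see [2, 19]. In the Laplace variable $p$, the coefficient $p\epsilon+\sigma$ is replaced by
$$
(p\epsilon_1+\sigma_1)\,A_\chi\!\left(\frac{p\epsilon_2}{p\epsilon_1+\sigma_1}\right).
$$
For $p=i\omega$ with $\omega>0$, the argument of $A_\chi$ is non-real, has positive real part, and tends to zero with $\omega$. So Theorem 4.2(a) applies. For *any* such pair of materials and *every* sufficiently low frequency, there is a periodic mixture whose effective law at that frequency cannot be approximated by laminates.

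### Thermoelectricity

Let two isotropic materials couple two potentials through symmetric positive definite $2\times2$ matrices $L_1$ and $L_2$. A linear change of the potentials reduces these matrices to $I$ and $\operatorname{diag}(z_1,z_2)$, where $z_1,z_2$ are the eigenvalues of $L_1^{-1}L_2$. The effective tensor then becomes $A_\chi(z_1)\oplus A_\chi(z_2)$; see [14, Chapter 6].

By Theorem 4.2(b), the $G$-closure is strictly larger than the lamination closure whenever $0<z_1<z_2<z_0$. This includes the uncoupled problem of correlating the electric and the thermal conductivity of a two-phase composite. For $z_1=z_2$ the two closures agree by [12, 16].

## 6 Auxiliary results on a linear system in a cylindrical shell

In this section we prove Proposition 4.3. We begin on a meridian half-plane.

**Lemma 6.1.** *There are smooth functions $u^0,P^0,Q^0$ of $(r,h)\in[1,5]\times\mathbb T$ and a compact interval $I_0\subset(2,4)$ such that, with $n^0=u^0_r-P^0$, the triple $(P^0,Q^0,n^0)$ is admissible and*
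$$
(rP^0)_r-Q^0+ru^0_{hh}=0,\qquad \iint P^0(Q^0-n^0)^+\,r\,dr\,dh<0 .
$$
*For $r\notin I_0$ the functions are independent of $h$ and satisfy $P^0>0$ and $n^0>Q^0$.*

*Proof.* Take $0\le g\in C_c^\infty(2,4)$ with $g(3)>0$. Choose smooth functions $S_1,S_2\ge0$ on $[1,5]$, equal and positive outside a compact subset of $(2,4)$, such that
$$
S_1'>rg,\qquad S_2'>-rg/2,\qquad S_2=0\text{ near }r=3 .
$$
To obtain them, start both at a small positive value, let $S_2$ descend to zero where $g>0$, and let the two merge again beyond the support of $g$.

Let $\xi(h)\in[0,1]$ be a cutoff which equals $1$ near $0$ and is supported where $\cos h\ge\frac12$. Put
$$
r\hat P=(1-\xi)S_1+\xi S_2,\qquad \hat Q=(r\hat P)_r+rg\cos h,\qquad \hat u=L(r-3)^3+g(r)(1-\cos h).
$$
These functions solve the differential equation. Moreover, $\hat P\ge0$, $\hat Q>0$, and $\hat P=0$ on a small open neighborhood $Z$ of $(3,0)$.

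The function $\hat Q$ involves neither $g'$ nor $L$. By a uniformly small change of $g$ near $3$, we make $g'(3)$ so large that $\hat u_r>\hat P+\hat Q$ on $\{r=3\}\setminus Z$. For large $L$, this inequality then holds everywhere outside $Z$. Furthermore, $\hat u_r\ge0$, with equality only at $(3,0)$.

For small $\ell>0$, put $u^0=\hat u-\ell r$ and $p=u^0_r$. For $0<\delta<\ell$, choose a smooth function $\rho$ with $0\le\rho'\le1$, such that $\rho(t)=t$ for $t\le\delta$ and $\rho$ is constant for $t\ge2\delta$. Set
$$
P^0=\hat P+\rho(p),\qquad Q^0=\hat Q+\rho(p)+r\rho'(p)p_r .
$$
The differential equation still holds. As $\ell\to0$, the set $\{p\le2\delta\}$ shrinks to $(3,0)$, where $p_r=0$. Thus $Q^0\to\hat Q$ uniformly. Fix $\ell$ so small that, for all $\delta<\ell$, we have $Q^0>0$ everywhere, and $P^0\ge\delta$ and $n^0>Q^0$ outside $Z$.

On $Z$ we have $P^0=\rho(p)$ and $n^0=p-\rho(p)\ge0$. The latter vanishes where $p\le\delta$, so the triple is admissible. Finally,
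$$
\iint P^0(Q^0-n^0)^+r\,dr\,dh\le\iint_{\{p<0\}}p\,Q^0\,r\,dr\,dh+O(\delta).
$$
The integral on the right is negative and does not depend on $\delta$. It remains to take $\delta$ small. ∎

Next we extend this solution in the angular variable, ignoring admissibility for the moment.

**Lemma 6.2.** *There is a smooth solution $(u^*,v^*,P^*,T^*,Q^*)$ of (4.4) with $\gamma=1$ which satisfies $m_1=m_2=0$ and has the symmetries in Proposition 4.3(ii). It equals $(u^0,0,P^0,0,Q^0)$ for $\theta=0$ and for $r\notin I_0$.*

*Proof.* Put
$$
d^0=u^0_r+u^0/r-P^0-Q^0,\qquad Y=r^2\big(d^0-\overline{d^0}\big),\qquad X=\tfrac12(Y_{rr}+Y_{hh}).
$$
Both $X$ and $Y$ have mean zero in $h$. Hence there is a unique $u^1$ with mean zero in $h$ such that
$$
ru^1_{hh}=X+(rX-2Y/r)_r .
$$
Let $P^1=u^1/r+2Y/r^2-X$ and $Q^1=u^1_r+X$. Define
$$
(u^*,P^*,Q^*)=(u^0,P^0,Q^0)+\sin^2\theta\,(u^1,P^1,Q^1),
$$
$$
rv^*=-Y\sin\theta\cos\theta,\qquad rT^*=(rv^*)_r-u^*_\theta .
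$$
The definition of $T^*$ gives $m_1=0$. The first equation in (4.4) follows from the definition of $u^1$. The left-hand side of the second equals
$$
(rv^*)_{rr}+(rv^*)_{hh}+(Q^*-u^*_r)_\theta=(-2X+2X)\sin\theta\cos\theta=0 .
$$
Finally, $u^1_r+u^1/r-P^1-Q^1=-2Y/r^2$. Therefore
$$
d=d^0-\frac Y{r^2}(1-2\sin^2\theta)-\frac{2Y}{r^2}\sin^2\theta=\overline{d^0},
$$
so that $m_2=0$. ∎

*Proof of Proposition 4.3.* Let $\alpha>0$ be small and put $\varepsilon=\alpha^{3/2}$. Cutoffs in $\theta$ are even, are specified for $|\theta|\le\pi/2$, and are extended with period $\pi$. The constants $C,c_0>0$ below do not depend on $\alpha$, nor on the parameter $\kappa$ introduced in Step 2.

*Step 1: admissibility in a sector.* Put $n^*=u_r^*-P^*$, and let $\zeta$ be a fixed compactly supported cutoff equal to $1$ on $[-2,2]$. Define
$$
(u,v)=(u^*,v^*)/\gamma,\qquad w=(\gamma u_r-u^*_r)+\zeta(\theta/\alpha)(n^*-n^0),
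$$
$$
(P,T,Q)=(P^*,T^*,Q^*)+\big(w,\,-w_\theta,\,(rw)_r\big).
$$
Then (4.4) holds, and $n=\gamma u_r-P$ equals $n^0$ for $|\theta|\le2\alpha$.

The first summand of $w$ is $O(\varepsilon)$ in $C^1$. Since $n^*-n^0$ contains the factor $\sin^2\theta$, the second is $O(\alpha)$ in $C^1$, and its support has measure $O(\alpha)$. Hence
$$
\int_\Sigma\Big(\frac r\varepsilon(m_1^2+m_2^2)+\frac\varepsilon r(u_h^2+v_h^2)\Big)dx\le C\Big(\frac{\varepsilon^2+\alpha^3}\varepsilon+\varepsilon\Big)\le C\alpha^{3/2}. \tag{6.1}
$$

In the sector $|\theta|\le2\alpha$, the pair $(P,Q)$ tends uniformly to $(P^0,Q^0)$ as $\alpha\to0$. So for small $\alpha$ the triple $(P,Q,n)$ is admissible in the sector, and
$$
\iint P(Q-n)^+r\,dr\,dh\le-c_0\qquad(|\theta|\le2\alpha). \tag{6.2}
$$
For $r\notin I_0$, all functions depend only on $r$, with $P>0$ and $n>Q>0$.

*Step 2: admissibility everywhere.* For smooth functions $S$ and $\psi$ of $(r,\theta)$, add to $(u,v,P,T,Q)$ the quintuple
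$$
\big(S+\psi_r,\ \ \psi_\theta/r,\ \ S/r,\ \ -S_\theta/r,\ \ S_r\big).
$$
This preserves (4.4) and leaves $m_1$, $m_2$, $u_h$ and $v_h$ unchanged. Thus (6.1) persists, however large $S$ and $\psi$ are. The function $n$ increases by
$$
\nu=\gamma(S_r+\psi_{rr})-S/r .
$$
We may prescribe $S$ and $\nu$ freely and obtain $\psi$ by integration from $r=1$.

Choose a nondecreasing function $S_0(r)$ which vanishes near $1$ and is constant near $4$. Choose $\nu_0(r)\ge S_0'(r)$ vanishing near $1$. Let $S_0$, $S_0'$ and $\nu_0-S_0'$ be so large on $I_0$ that the choice $(S,\nu)=(S_0,\nu_0)$ would give $P>0$ and $n>Q>0$ for all $r\le4$. This can be done independently of $\alpha$.

Let $0<\kappa<1$. Take cutoffs $\beta_1(\theta),\beta_2(\theta)\in[0,1]$ which vanish for $|\theta|\le\alpha$ and equal $1$ for $|\theta|\ge(1+\kappa)\alpha$, with $\beta_1=1$ on $\operatorname{supp}\beta_2$. For $r\le4$, use
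$$
S=\beta_1S_0,\qquad\nu=\beta_2\nu_0 .
$$
There are three ranges of angles.

- For $|\theta|\le\alpha$ nothing changes, so (6.2) still holds.
- For $|\theta|\ge(1+\kappa)\alpha$ we have $P>0$ and $n>Q>0$. Hence $P(Q-n)^+=0$.
- In between, $P$, $Q$ and $n$ have only increased, and $P>0$ on $\operatorname{supp}\beta_2$. Hence the triple remains admissible, and $|P(Q-n)^+|\le C$.

Near $r=4$ we have $P>0$ and $n>Q>0$ for all $\theta$. On $[4,5]$, continue $S$ so that it is nondecreasing in $r$ and constant near $r=5$. Continue $\psi$ smoothly and cut it off before $r=5$. Then add to $\psi$ a convex function of $r$ which vanishes for $r\le4$ and whose second derivative is large enough to keep $n>Q$. These continuations can be chosen to respect the symmetries in $\theta$.

Properties (i) and (ii) now hold. By (6.1) and (6.2),
$$
\mathcal I\le-c_0\alpha+C\kappa\alpha+C\alpha^{3/2}.
$$
This is negative for small $\kappa$ and $\alpha$. ∎
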